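\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\dimv}{\underline{\dim}\,}
\newcommand{\Br}{\mathcal{B}^{\beta}}
\newcommand{\Co}{\mathcal{C}^{\circ}}

\begin{document}
\title{Reduced forms in the bracket algebras of Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kirillov conjectured, and M\'esz\'aros proved, that the element $x_{12}\cdots x_{n-1,n}z_n$ has a unique reduced form in the bracket algebra of type $C_n$, and similarly in type $D_n$. The reduction rules make sense for the positive roots of any Coxeter group. We prove the conjecture for every Coxeter group of finite rank, finite or infinite, crystallographic or not, for every Coxeter element $c$, and for every subword of a shortest factorization of $c$ into reflections. We give the reduced form explicitly and prove a converse. In type $C_n$ we also determine, among all monomials, those whose reduced form is unique and alternating. In particular, a monomial whose graph has no cycles other than loops has a unique reduced form if and only if the signs of the edges at each vertex change at most once.
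\end{abstract}

\maketitle

\section{Introduction}

This paper studies when rewriting a monomial in a bracket algebra gives a result independent of the choices made. The generators of such an algebra are indexed by positive roots. A monomial determines the cone spanned by its roots, and each rewriting step, such as $x_{ij}x_{jk}\to x_{ik}x_{ij}+x_{jk}x_{ik}+\beta x_{ik}$, cuts this cone into smaller ones. A polynomial reached when no step remains is called a reduced form.

Kirillov conjectured that one Coxeter type element in each of the types $C_n$ and $D_n$ has a unique reduced form; see \cite[Section 4.1.4]{K}. M\'esz\'aros \cite{M2} proved both conjectures. Her main theorem says that in type $C_n$ the monomial of a ``good'' graph has a unique reduced form, which is a sum of alternating graphs and triangulates a root polytope. Good graphs are edge-labeled trees with one loop, subject to thirteen conditions. Type $A_n$, with a one-sided rule, is studied in \cite{M1}. Grinberg \cite{Gr} later proved uniqueness after a specialization in the commutative algebra of type $A_n$.

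We improve the main theorem of \cite{M2} in two ways. First, we remove the restrictions on the group and on the Coxeter element. Theorem \ref{thm:main} proves uniqueness, with an explicit formula, for every subword of a shortest reflection factorization of any Coxeter element in any Coxeter group of finite rank. Theorem \ref{thm:converse} shows that factorizations of Coxeter elements of reflection subgroups are the only Hurwitz orbits with this behavior. Second, in the algebra of type $C_n$ we replace goodness by a condition that is necessary as well as sufficient. Theorem \ref{thm:C} characterizes the monomials whose reduced form is unique and alternating, allowing crossings, cycles and repeated variables. We do not classify the monomials whose reduced form is unique but not alternating. There are none whose graph is a forest with loops.

For finite groups the terms of our reduced forms are the faces of the positive cluster complex of Fomin and Zelevinsky \cite{FZ}. The closest earlier result is due to Josuat-Verg\`es and Nadeau \cite{JN}. They show, for finite groups, that products in the Koszul dual of the dual braid monoid algebra expand over the cluster cones contained in a given cone. This is a counterpart of our formula at $\beta=0$, stated as an identity in that algebra. Related complexes in affine type are studied in \cite{YZ}. For quivers, our reduction step is the basic step of the algorithm of Derksen and Weyman \cite{DW} for the canonical decomposition, and the link between exceptional sequences and factorizations is found in \cite{IS}. To reach all Coxeter groups we use the root systems over rings of Dyer \cite{D2} and the unfolded quivers of Heng \cite{He}.

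The paper has the following plan. Section \ref{sec:alg} defines the reductions and states Theorems \ref{thm:main} and \ref{thm:converse}. Section \ref{sec:cones} translates reductions into cones and states the Face Lemma. Section \ref{sec:unfold} attaches quiver representations to monomials, and Section \ref{sec:face} uses them to prove the Face Lemma. The two theorems are proved in Section \ref{sec:proof}. Sections \ref{sec:graphs} and \ref{sec:C} give the characterization in type $C_n$, and Section \ref{sec:D} treats type $D_n$.

\section{The bracket algebra of a Coxeter group}
\label{sec:alg}

Let $W$ be a Coxeter group with simple reflections $s_1,\dots,s_n$, and let $k_{ij}\le\infty$ be the order of $s_is_j$. Let $V$ be the real vector space with basis $\alpha_1,\dots,\alpha_n$ and symmetric form $(\alpha_i,\alpha_j)=-2\cos(\pi/k_{ij})$. Every root $\gamma$ has $(\gamma,\gamma)=2$, and $s_\gamma(v)=v-(v,\gamma)\gamma$. The height $\hgt(v)$ is the sum of the coordinates of $v$.

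Two positive roots $\gamma,\delta$ are {\bf acute} if $(\gamma,\delta)>0$ and {\bf obtuse} if $(\gamma,\delta)<0$. They form a {\bf simple pair} if $p=-(\gamma,\delta)$ equals $2\cos(\pi/k)$ for an integer $k\ge3$, or if $p\ge2$, in which case we set $k=\infty$. Put $[0]=0$, $[1]=1$, $[i+1]=p[i]-[i-1]$, and
$$\gamma(i)=[i]\gamma+[i-1]\delta,\qquad \delta(i)=[i]\delta+[i-1]\gamma .$$
The positive roots of the dihedral group $\langle s_\gamma,s_\delta\rangle$ are $\gamma=\gamma(1),\dots,\gamma(k)=\delta$ if $k<\infty$. If $k=\infty$ they are the $\gamma(i)$ and $\delta(i)$ with $i\ge1$.

The {\bf bracket algebra} $\Br(W)$ over $\mathbb{Q}[\beta]$ has a generator $x_\gamma$ for each positive root; compare the algebras of Kirillov and Maeno \cite{KM}. Generators with orthogonal roots commute, and a {\bf monomial} is a word up to these commutations. Each ordered simple pair gives a relation, which we use as a {\bf reduction rule}:
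\begin{align}
x_\gamma x_\delta&\to\sum_{i=1}^{k-1}x_{\gamma(i+1)}x_{\gamma(i)}+\beta\sum_{i=2}^{k-1}x_{\gamma(i)}\qquad(k<\infty),\label{r1}\\
x_\gamma x_\delta&\to\sum_{i\ge1}\bigl(x_{\gamma(i+1)}x_{\gamma(i)}+x_{\delta(i)}x_{\delta(i+1)}\bigr)+\beta\sum_{i\ge2}\bigl(x_{\gamma(i)}+x_{\delta(i)}\bigr)\qquad(k=\infty).\label{r2}
\end{align}
The sums in (\ref{r2}) are formal, and only the rewriting process will matter.

Applying a rule to two adjacent letters of a monomial $m$, possibly after commutations, produces the {\bf children} of $m$ for that reduction. A {\bf reduction tree} of $m$ has root $m$, and each node that admits a reduction has as its children those of one chosen reduction. Its nodes are {\bf successors} of $m$. The sum of its leaves $F$, with coefficients $\beta^{|m|-|F|}$, is a {\bf reduced form} of $m$; here $|m|$ is the number of letters. A child is either shorter than its parent or has a larger sum of heights. So the trees are finite when $W$ is finite. For infinite $W$ they may have infinite branches, which contribute nothing.

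\begin{example}
In type $A_3$ write $x_{ij}$ for $x_{e_i-e_j}$ and take $\beta=0$. Reducing the boldface pairs gives
\begin{align*}
\boldsymbol{x_{23}x_{12}}x_{34}&\to x_{12}\boldsymbol{x_{13}x_{34}}+x_{13}\boldsymbol{x_{23}x_{34}}\\
&\to x_{12}x_{14}x_{13}+x_{12}x_{34}x_{14}+x_{13}x_{24}x_{23}+\boldsymbol{x_{13}x_{34}}x_{24}\\
&\to x_{12}x_{14}x_{13}+x_{12}x_{34}x_{14}+x_{13}x_{24}x_{23}+x_{14}x_{13}x_{24}+x_{34}x_{14}x_{24}.
\end{align*}
\end{example}

Let $c=s_1\cdots s_n$. Since the numbering is arbitrary, this is an arbitrary Coxeter element. A monomial $m=x_{\gamma_1}\cdots x_{\gamma_\ell}$ is {\bf noncrossing} if $(s_{\gamma_1},\dots,s_{\gamma_\ell})$ is a subsequence of a factorization of $c$ into $n$ reflections. A {\bf face} is a noncrossing monomial with no two obtuse roots. The {\bf open cone} of $m$ is
$$\Co(m)=\{t_1\gamma_1+\dots+t_\ell\gamma_\ell\mid t_1,\dots,t_\ell>0\}.$$

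\begin{theorem}\label{thm:main}
Let $W$ be any Coxeter group of finite rank and let $m$ be a noncrossing monomial. Then $m$ has exactly one reduced form, namely
$$\sum_F\beta^{|m|-|F|}F,$$
where $F$ runs over the faces with $\Co(F)\subset\Co(m)$. In particular, the product of $x_{\alpha_1},\dots,x_{\alpha_n}$ in any order has a unique reduced form.
\end{theorem}

For finite $W$ the faces are those of the positive $c$-cluster complex \cite{BW,R,BJ}. Hence, for an irreducible Weyl group with Coxeter number $h$ and exponents $\epsilon_i$, the reduced form of $x_{\alpha_1}\cdots x_{\alpha_n}$ at $\beta=0$ has $\prod_i(h+\epsilon_i-1)/(\epsilon_i+1)$ terms \cite{FZ}. In type $C_n$ this is the number $\binom{2n-1}{n}$ found in \cite{M2}.

A {\bf Hurwitz move} replaces adjacent letters $x_\gamma x_\delta$ by $x_{\pm s_\gamma\delta}\,x_\gamma$ or by $x_\delta\,x_{\pm s_\delta\gamma}$, with the sign that makes the new root positive. Commutations are Hurwitz moves. Every factorization of $c$ into $n$ reflections is obtained from $(s_1,\dots,s_n)$ by Hurwitz moves \cite{IS,BDSW}. Subwords need not be consecutive, and Hurwitz moves can bring any subword unchanged to the front of a word. So the subwords of the words in a Hurwitz orbit form a set closed under Hurwitz moves. The noncrossing monomials are one such set.

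\begin{theorem}\label{thm:converse}
Let $\mathcal{O}$ be the Hurwitz orbit of a word with linearly independent roots. The following are equivalent.
\begin{enumerate}
\item[(i)] Every subword of a word in $\mathcal{O}$ has a unique reduced form, and no term of it contains two obtuse roots.
\item[(ii)] Some word in $\mathcal{O}$ lists the canonical Coxeter generators of a reflection subgroup of $W$.
\end{enumerate}
\end{theorem}

\section{Reductions in terms of cones}
\label{sec:cones}

The first lemma extends the Cone Reduction Lemma of \cite{M1,M2}. If $v=\sum t_i\gamma_i$ with the $\gamma_i$ linearly independent, we call $t_i\gamma_i+t_{i+1}\gamma_{i+1}$ the {\bf component} of $v$ at the letters $x_{\gamma_i}x_{\gamma_{i+1}}$.

\begin{lemma}\label{lem:red} {\bf (Reduction Lemma)}
Let $m$ have linearly independent roots, and reduce it at $x_\gamma x_\delta$. Each child has linearly independent roots. The open cones of the children are disjoint proper subsets of $\Co(m)$. Their union consists of the $v\in\Co(m)$ whose component $u$ at $x_\gamma x_\delta$ satisfies $(u,u)>0$. If $m$ is noncrossing, so are its children.
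\end{lemma}

\begin{proof}
For the claims on cones it suffices to take $m=x_\gamma x_\delta$. If $k<\infty$, the form is positive definite on the plane of $\gamma$ and $\delta$, and the rays through $\gamma(2),\dots,\gamma(k-1)$ cut $\Co(m)$ into $k-1$ sectors. If $k=\infty$, write $p=\lambda+\lambda^{-1}$ with $\lambda\ge1$. The ratios $[i]/[i-1]$ decrease to $\lambda$. So the children cover exactly the $a\gamma+b\delta$ with $a/b\notin[\lambda^{-1},\lambda]$, that is, with $a^2-pab+b^2>0$.

The words of length two on the right of (\ref{r1}) or (\ref{r2}) are the other members of the Hurwitz orbit of $x_\gamma x_\delta$. The words of length one are subwords of these. This proves the last claim.
\end{proof}

Theorem \ref{thm:main} rests on two further statements. The first says that the process cannot stop before it reaches a face.

\begin{proposition}\label{prop:stuck}
The roots of a noncrossing monomial are linearly independent, and their set determines the monomial among noncrossing ones. A noncrossing monomial admits no reduction if and only if it is a face.
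\end{proposition}

The second says that a face is never cut, and is never lost in the region that (\ref{r2}) discards or along an infinite branch.

\begin{lemma}\label{lem:face} {\bf (Face Lemma)}
Let $F$ be a face and $m$ a noncrossing monomial, and let $v\in\Co(F)\cap\Co(m)$.
\begin{enumerate}
\item[(a)] $\Co(F)\subset\Co(m)$.
\item[(b)] The component $u$ of $v$ at any two adjacent letters of $m$ satisfies $(u,u)>0$.
\item[(c)] The monomial $m$ belongs to a finite set that depends only on $F$.
\end{enumerate}
\end{lemma}

We prove Proposition \ref{prop:stuck} in Section \ref{sec:unfold} and the Face Lemma in Section \ref{sec:face}.

\section{Unfolding noncrossing monomials}
\label{sec:unfold}

We use finite-dimensional complex representations of a finite acyclic quiver, and write $\Ext$ for $\Ext^1$. A representation $X$ is {\bf rigid} if $\Ext(X,X)=0$. An {\bf exceptional sequence} is a sequence of rigid indecomposables $X_i$ with $\Hom(X_j,X_i)=\Ext(X_j,X_i)=0$ for $i<j$. We need three standard facts.

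\medskip
(Q1) \cite{CB1} The spaces $\Hom(X,Y)$ and $\Ext(X,Y)$ are the kernel and cokernel of
$$\bigoplus_a\Hom(X_a,Y_a)\to\bigoplus_{e:a\to b}\Hom(X_a,Y_b),\qquad(\xi_a)\mapsto(\xi_bX_e-Y_e\xi_a).$$
So $\chi(X,Y)=\dim\Hom(X,Y)-\dim\Ext(X,Y)$ is bilinear in the dimension vectors. The functor $\Ext$ is right exact in each variable. A rigid representation has a dense open orbit in the space of representations with its dimension vector.

(Q2) \cite[Lemma 4.1]{HR} If $(X,Y)$ is an exceptional sequence, every nonzero map $X\to Y$ is injective or surjective. In either case $\Ext(X,Y)=0$, by right exactness.

(Q3) \cite{CB2} Adjacent terms $(X,Y)$ of an exceptional sequence can be replaced by $(Y',X)$ or by $(Y,X')$ so that the sequence stays exceptional, where
$$\dimv Y'=\pm(\dimv Y-\chi(X,Y)\dimv X),\quad \dimv X'=\pm(\dimv X-\chi(X,Y)\dimv Y).$$

The following construction is that of \cite{D2,He}, up to inessential choices. For an integer $k\ge3$ let $R_k=\mathbb{Z}[t]/(U_{k-1})$, where $U_0=1$, $U_1=t$ and $U_{i+1}=tU_i-U_{i-1}$. This ring has basis $U_0,\dots,U_{k-2}$, and
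$$U_iU_j=U_{|i-j|}+U_{|i-j|+2}+\dots+U_{\min(i+j,\,2k-4-i-j)}.$$
The map $t\mapsto2\cos(\pi/k)$ sends $U_i$ to $\sin((i+1)\pi/k)/\sin(\pi/k)\ge1$.

Let $R$ be the tensor product of the $R_k$ over the finite values $k\ge3$ among the $k_{ij}$. The letters $L,L'$ denote elements of the product basis, and $R_+$ is the set of their nonnegative integer combinations. Then $R_+$ is closed under products. If $\tau(r)$ is the coefficient of $1$ in $r$, then $\tau(Lr)$ is the coefficient of $L$ in $r$. There is a ring homomorphism $d:R\to\mathbb{R}$ with all $d(L)\ge1$, and for $i<j$ we fix $a_{ij}\in R_+$ with $d(a_{ij})=2\cos(\pi/k_{ij})$. We also write $d$ for the induced map $R^n\to V$.

Define an $R$-bilinear form on $R^n$ by
$$E(\alpha_i,\alpha_i)=1,\qquad E(\alpha_i,\alpha_j)=-a_{ij},\qquad E(\alpha_j,\alpha_i)=0\qquad(i<j).$$
Applying $d$ gives a form $E_0$ on $V$ with $E_0(u,v)+E_0(v,u)=(u,v)$. Let $Q$ be the quiver with vertices $L\alpha_i$ and with $\tau(LL'a_{ij})$ arrows from $L\alpha_i$ to $L'\alpha_j$ for $i<j$. Its dimension vectors are the elements of $R_+^n$, and $\chi=\tau\circ E$.

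A {\bf lift} of a word $x_{\gamma_1}\cdots x_{\gamma_\ell}$ consists of the following data:
\begin{itemize}
\item vectors $\hat\gamma_i\in R_+^n$ with $d(\hat\gamma_i)=\gamma_i$, $E(\hat\gamma_i,\hat\gamma_i)=1$, and $E(\hat\gamma_j,\hat\gamma_i)=0$ for $i<j$;
\item representations $X_i^L$ of $Q$ with dimension vectors $L\hat\gamma_i$, which form an exceptional sequence in some order with $i$ weakly increasing.
\end{itemize}
For $L\ne L'$ we have $\chi(X_i^L,X_i^{L'})=\tau(LL')=0$, so by (Q2) there are no maps or extensions between these two. Thus $X_i=\bigoplus_LX_i^L$ is rigid. A lift restricts to every subword.

\begin{lemma}\label{lem:lift}
If a word has a lift, so does the result of a Hurwitz move, and the value of $E$ on the two letters involved changes at most by a sign. In particular, every noncrossing word has a lift.
\end{lemma}

\begin{proof}
Let $\hat\gamma,\hat\delta$ lift the two letters and put $q=E(\hat\gamma,\hat\delta)$. Use (Q3) to move the representation of dimension $L'\hat\delta$ to the left past all those of dimensions $L\hat\gamma$. The latter are orthonormal for $\chi$, so the new dimension vector is
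$$\pm\Bigl(L'\hat\delta-\sum_L\tau(LL'q)L\hat\gamma\Bigr)=\pm L'(\hat\delta-q\hat\gamma).$$
Do this for each $L'$ in turn. The case $L'=1$ shows that $\hat\eta=\pm(\hat\delta-q\hat\gamma)$ lies in $R_+^n$ for one choice of sign. The new dimension vectors are then the $L'\hat\eta$. Since $d(q)=(\gamma,\delta)$, we have $d(\hat\eta)=\pm s_\gamma\delta$. Direct computation gives $E(\hat\eta,\hat\eta)=1$, $E(\hat\gamma,\hat\eta)=0$ and $E(\hat\eta,\hat\gamma)=\mp q$. The other move is symmetric. Finally, the simple representations of $Q$ lift $x_{\alpha_1}\cdots x_{\alpha_n}$.
\end{proof}

\begin{lemma}\label{lem:acute}
If $\gamma\neq\delta$ are acute, the Hurwitz orbit of $x_\gamma x_\delta$ contains a word whose two roots are obtuse.
\end{lemma}

\begin{proof}
Put $p=(\gamma,\delta)$, and define roots $\rho_i$, $i\in\mathbb{Z}$, by $\rho_0=\gamma$, $\rho_1=\delta$ and $\rho_{i+1}+\rho_{i-1}=p\rho_i$. Up to signs, the pairs $(\rho_i,\rho_{i+1})$ form the Hurwitz orbit, and each has inner product $p$. So it suffices to show that some $\rho_i$ is negative. If $p<2$, the $\rho_i$ turn by a fixed angle in a Euclidean plane and cannot all have positive height. If $p\ge2$, they are distinct and $s_\gamma\rho_i=-\rho_{-i}$, while $s_\gamma$ makes only finitely many positive roots negative.
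\end{proof}

\begin{lemma}\label{lem:sign}
Consider a lift and positions $i<j$, and put $q=E(\hat\gamma_i,\hat\gamma_j)$.
\begin{enumerate}
\item[(a)] If $(\gamma_i,\gamma_j)\le0$, then $\Hom(X_i,X_j)=0$ and $-q\in R_+$.
\item[(b)] If $(\gamma_i,\gamma_j)\ge0$, then $\Ext(X_i,X_j)=0$ and $q\in R_+$.
\item[(c)] For every $L$, we have $\Hom(X_i^L,X_j)\ne0$ if the two roots are acute, and $\Ext(X_i^L,X_j)\ne0$ if they are obtuse.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $d(q)=(\gamma_i,\gamma_j)$ and $\chi(X_i^L,X_j^{L'})=\tau(LL'q)$. Let $f:X_i^L\to X_j^{L'}$ be nonzero. If $f$ is injective, then $\Ext(X_i^L,X_j)$ is a quotient of $\Ext(X_j^{L'},X_j)=0$. Hence $Lq$ is a nonzero element of $R_+$, and $d(q)>0$. If $f$ is surjective, then likewise $\Ext(X_i,X_j^{L'})=0$, so $L'q$ is a nonzero element of $R_+$ and again $d(q)>0$. This proves (a).

If $d(q)=0$, then (a) gives $q=0$. If $d(q)>0$, Lemmas \ref{lem:lift} and \ref{lem:acute} give a lifted obtuse pair on which $E$ equals $-q$, so $q\in R_+$ by (a). In both cases all $\chi(X_i^L,X_j^{L'})$ are nonnegative, and (Q2) gives (b). Part (c) follows, because $d(q)\ne0$ implies $Lq\ne0$.
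\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stuck}]
Let $m=x_{\gamma_1}\cdots x_{\gamma_\ell}$ be noncrossing. By Lemma \ref{lem:lift} the matrix $(E_0(\gamma_i,\gamma_j))$ is unitriangular. So the roots are independent. Of two nonorthogonal roots $\gamma,\delta$ of $m$, the root $\gamma$ comes first exactly when $E_0(\gamma,\delta)\ne0$. Thus the set of roots determines $m$.

Next, every obtuse pair in $m$ is simple. Indeed, by Lemma \ref{lem:sign}(a), multiplication by $-q$ on $R$ has a nonzero symmetric matrix with nonnegative integer entries. The positive vector $(d(L))_L$ is an eigenvector, so $-d(q)$ is the largest eigenvalue. By Kronecker's theorem \cite[Theorem 1.1.1]{GHJ}, such an eigenvalue is at least $2$ or equals $2\cos(\pi/k)$ with $k\ge3$.

A face clearly admits no reduction. Suppose that $m$ is not a face. Choose a word for $m$ and obtuse positions $i<j$ with $j-i$ minimal, and lift this word. We must show that $j=i+1$, so suppose not. No other pair of positions in $[i,j]$ is obtuse. The pair $(i,i+1)$ is acute, since otherwise we could commute it. Let $l<j$ be the largest position with $(i,l)$ acute, and choose a nonzero map $f:X_i^L\to X_l^{L'}$.

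By Lemma \ref{lem:sign}, $\Ext(X_l^{L'},X_j)=0$ and $\Ext(X_i^L,X_j)\ne0$. So $f$ is not injective, and it is therefore surjective. Suppose that $(l,l')$ is acute for some $l<l'\le j$. Composing $f$ with a nonzero map $X_l^{L'}\to X_{l'}$ shows that $(i,l')$ is acute, which is impossible. Hence the letter in position $l$ commutes past position $j$. This contradicts minimality.
\end{proof}

\section{The proof of the Face Lemma}
\label{sec:face}

Lift $m=x_{\gamma_1}\cdots x_{\gamma_\ell}$ to $\hat\gamma_i$ and $X_i^L$. Lift $F$ to $\hat\delta$ and $Y_\delta^L$, where $\delta$ runs over the roots of $F$. By Lemma \ref{lem:sign}(b), any direct sum of the $Y_\delta^L$ is rigid.

\medskip
\noindent{\bf Step 1: a common dimension vector.}
The element $\rho=\sum_Ld(L)L$ of $R\otimes\mathbb{R}$ satisfies $\tau(\rho r)=d(r)$, and hence $\rho r=d(r)\rho$, for all $r\in R$. Therefore $\sum_Ld(L)L\hat\gamma=\rho\,d(\hat\gamma)$ for every $\hat\gamma\in R^n$. So $\rho v$ is a strictly positive combination of the vectors $L\hat\delta$, and also of the vectors $L\hat\gamma_i$. A homogeneous rational linear system with a positive solution has a positive integer solution. Thus there are positive integers $a_{\delta,L}$ and $b_{i,L}$ such that
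$$M=\bigoplus_{\delta,L}(Y_\delta^L)^{a_{\delta,L}}\qquad\text{and}\qquad N=\bigoplus_iN_i,\quad N_i=\bigoplus_L(X_i^L)^{b_{i,L}},$$
have the same dimension vector.

\medskip
\noindent{\bf Step 2: a filtration.}
We use a genericity argument in the manner of Schofield \cite{S}. Let $U$ be the affine space of representations that agree with $N$ except in the blocks from $N_i$ to $N_j$ with $i<j$. Let $\Gamma$ be the base change group. By (Q1), the differential at $(1,N)$ of the action map from $\Gamma\times U$ to the space of all representations has cokernel $\bigoplus_{i\ge j}\Ext(N_i,N_j)=0$. So the image of this map meets the dense orbit of $M$. Hence there is a filtration
$$M=M_1\supset\dots\supset M_{\ell+1}=0,\qquad M_i/M_{i+1}\cong N_i.$$

Since $\Hom(M_i,M/M_i)=0$, every endomorphism of $M$ preserves the filtration. It is therefore the direct sum of filtrations of the summands $Y_\delta^L$. Their $i$th factors are summands of $N_i$, hence sums of copies of the $X_i^{L'}$. Taking $L=1$ gives
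\begin{equation}\label{eq:coef}
\hat\delta=\sum_ir_{\delta,i}\,\hat\gamma_i,\qquad r_{\delta,i}\in R_+.
\end{equation}

Apply $d$ to (\ref{eq:coef}). Every root of $F$ is a nonnegative combination of the $\gamma_i$. Since $v\in\Co(m)$, for each $i$ some $r_{\delta,i}$ is nonzero. This proves (a). For such a $\delta$ we have $d(r_{\delta,i})\ge1$, so $\hgt(\gamma_i)\le\hgt(\delta)$. The set $d(R_+^n)$ has finitely many elements of bounded height, and $\ell\le n$. This proves (c).

\medskip
\noindent{\bf Step 3: rigid subquotients.}
Let $0\to Z'\to Z\to Z''\to0$ be exact, with $Z$ rigid and $\Hom(Z',Z'')=0$. The long exact sequences embed $\Ext(Z',Z')$ in $\Ext(Z',Z)$ and $\Ext(Z'',Z'')$ in $\Ext(Z,Z'')$. Both targets are quotients of $\Ext(Z,Z)=0$. So $Z'$ and $Z''$ are rigid. Applying this twice shows that $M_i/M_{i+2}$ is rigid.

Put $u_\delta=r_{\delta,i}\hat\gamma_i+r_{\delta,i+1}\hat\gamma_{i+1}$. The $\hat\gamma_j$ are independent over $R$, since $E$ is unitriangular on them. So the summand of $M_i/M_{i+2}$ coming from $Y_\delta^L$ has dimension vector $Lu_\delta$. By rigidity,
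$$\tau\bigl(L\,E(u_\delta,u_{\delta'})\bigr)=\chi(u_\delta,Lu_{\delta'})$$
is the dimension of a $\Hom$ space. It is nonnegative, and it is positive if $\delta=\delta'$, $L=1$ and $u_\delta\ne0$. Hence $E_0(du_\delta,du_{\delta'})\ge0$, with strict inequality if $\delta=\delta'$ and $u_\delta\ne0$. The component $u$ of $v$ at $x_{\gamma_i}x_{\gamma_{i+1}}$ is nonzero and is a positive combination of the $du_\delta$. So $(u,u)=2E_0(u,u)>0$, which proves (b). \qed

\section{The proof of Kirillov's conjecture for all Coxeter groups}
\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a reduction tree of $m$. By the Reduction Lemma and Proposition \ref{prop:stuck}, its leaves are faces whose open cones are disjoint subsets of $\Co(m)$. In particular no face occurs twice.

Conversely, let $F$ be a face with $\Co(F)\subset\Co(m)$, and choose $v\in\Co(F)$. If $v$ lies in the open cone of a node that is not a leaf, then it lies in the open cone of a child, by the Reduction Lemma and Lemma \ref{lem:face}(b). This defines a path from the root. Its nodes are distinct, because their cones strictly decrease. By Lemma \ref{lem:face}(c) the path is finite, so it ends at a face $F'$. Lemma \ref{lem:face}(a), applied in both directions, gives $\Co(F)=\Co(F')$. So $F$ and $F'$ have the same roots, and $F=F'$ by Proposition \ref{prop:stuck}.
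\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
By Dyer \cite[Theorem 4.4]{D1}, a set of positive roots gives the canonical generators of the subgroup it generates if and only if any two of them are orthogonal or form a simple pair.

Assume (ii), and let $W'$ be the subgroup. A dihedral reflection subgroup of $W'$ has the same canonical generators in $W$ and in $W'$ \cite{D1}. These generators determine which of its reflections are acute, orthogonal, obtuse or simple pairs, and they determine the rules (\ref{r1}) and (\ref{r2}). So all reductions may be carried out in $\Br(W')$, and Theorem \ref{thm:main} gives (i).

Assume (i), and let $\mathcal{M}$ be the set of subwords of words in $\mathcal{O}$. Every obtuse pair in a word of $\mathcal{M}$ is simple, since otherwise the two-letter subword would be its own reduced form.

We claim that $\mathcal{M}$ has no word $x_\gamma x_\delta x_\eta$ with $(\gamma,\delta)<0$, $(\delta,\eta)<0$ and $(\gamma,\eta)>0$. One reduction of such a word has the child $x_{s_\gamma\delta}x_\gamma x_\eta$, and the other has the child $x_\gamma x_\eta x_{s_\eta\delta}$. Both are leaves, because their adjacent letters are acute. They are distinct, and both open cones contain $\gamma+\eta+\varepsilon\delta$ for small $\varepsilon>0$. So they cannot occur in the same reduced form. This proves the claim.

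Only finitely many positive roots have bounded height \cite[Section 2]{HLR}, so $\mathcal{O}$ has words whose sum of heights is minimal. It suffices to show that such words have no acute pair. Otherwise, choose one of them with acute positions $i<j$ and $j-i$ minimal. If $j=i+1$, then by Lemma \ref{lem:acute} the pair is in the Hurwitz orbit of a simple pair. That pair has a smaller sum of heights, a contradiction.

If $j>i+1$, then no other pair of positions in $[i,j]$ is acute, and no letter can be commuted out from between $i$ and $j$. So some increasing chain of obtuse pairs leads from $i$ to $j$. A shortest one gives a word $x_{\delta_0}\cdots x_{\delta_r}\in\mathcal{M}$, $r\ge2$, in which consecutive roots are obtuse, $\delta_0$ and $\delta_r$ are acute, and all other pairs are orthogonal. If $r\ge3$, replacing $x_{\delta_0}x_{\delta_1}$ by the letter $x_{s_{\delta_1}\delta_0}$ gives a shorter word of the same kind in $\mathcal{M}$. We arrive at $r=2$, contrary to the claim.
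\end{proof}

\section{Graphs for type $C_n$}
\label{sec:graphs}

In this section and the next we work in the algebra $\Br(C_n)$ exactly as defined in \cite{M2}. Its generators $x_{ij},y_{ij}$ $(i<j)$ and $z_i$ correspond to the roots $e_i-e_j$, $e_i+e_j$ and $\sqrt2e_i$. Its reductions are those of (\ref{r1}). Two letters commute only if they have no index in common. So the one difference from Section \ref{sec:alg} is that $x_{ij}$ and $y_{ij}$ do not commute.

The graph $G$ of a monomial $m$ has vertex set $[n]$ and one edge for each letter of $m$. The edge $x_{ij}$ has sign $+$ at $i$ and sign $-$ at $j$. The edge $y_{ij}$ has sign $+$ at both ends, and $z_i$ is a loop with sign $+$. The {\bf list} of a vertex is the sequence of edges at that vertex, in their order in $m$. The lists determine $m$. The monomial is {\bf alternating} if the sign is constant along each list.

A Hurwitz move preserves the number of loops and the connectedness of $G$. So a noncrossing monomial is a subgraph of a tree with one loop, and never contains both $x_{ij}$ and $y_{ij}$. Thus Theorem \ref{thm:main} holds in $\Br(C_n)$ as it stands.

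A {\bf reduction at $j$} applies to adjacent letters whose only common vertex is $j$ and whose signs at $j$ differ. Writing edges as roots, the rules are
\begin{align*}
a\,b&\to(a+b)\,a+b\,(a+b)+\beta\,(a+b)\qquad\text{if neither edge is a loop},\\
x_{ij}z_j&\to z_ix_{ij}+y_{ij}z_i+z_jy_{ij}+\beta z_i+\beta y_{ij},
\end{align*}
and the rule obtained from the second by reversing all words. In a list other than that of $j$, a reduction at $j$ replaces an edge by a nonempty block of edges of the same sign, or changes nothing.

A walk may turn from an edge $e$ to an edge $f$ at a vertex if their signs there differ, or if $e$ strictly precedes $f$ in the list. A {\bf circuit} is a closed walk all of whose turns, including the closing one, are allowed. Edges and vertices may repeat. An alternating monomial has no circuit, because positions would increase forever.

\begin{theorem}\label{thm:C}
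For any monomial $m$ of $\Br(C_n)$ the following are equivalent.
\begin{enumerate}
\item[(i)] The reduced form of $m$ is unique, and all its terms are alternating.
\item[(ii)] Each list changes sign at most once, and $G$ has no circuit.
\end{enumerate}
The same holds with $\beta=0$.
\end{theorem}

The proof needs two lemmas. A {\bf blocking cycle} is a cycle $e_0,\dots,e_r$, $r\ge1$, through distinct vertices, whose edges occur in $m$ in this order, and such that $e_r$ and $e_0$ have opposite signs at the vertex between them. Every blocking cycle is a circuit.

\begin{lemma}\label{lem:block}
If $G$ has no blocking cycle, then any two consecutive entries of a list with opposite signs can be reduced. If $G$ has a blocking cycle, then for every reduction some child of length $|m|$ has one.
\end{lemma}

\begin{proof}
Let $a,b$ be consecutive entries of the list of $j$, with opposite signs, that cannot be reduced. Then they are parallel or cannot be made adjacent. In either case there are edges $a=e_0,\dots,e_r=b$, occurring in this order, such that $e_{t-1}$ and $e_t$ share a vertex $v_t\ne j$ for each $t$. If $v_s=v_t$ with $s<t$, we may delete $e_s,\dots,e_{t-1}$. So a shortest such sequence is a blocking cycle.

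Now take a blocking cycle and a reduction. If at most one of the two reduced edges lies on the cycle, choose a child of length $|m|$ that retains it. If both do, they are $e_{t-1}$ and $e_t$ for some $t$, and $r\ge2$, since they are adjacent in the word and not parallel. Replacing them by $e_{t-1}+e_t$ gives a blocking cycle in every child.
\end{proof}

\begin{lemma}\label{lem:circuit}
Suppose that each list of $m$ changes sign at most once, and perform a reduction. Then each list of each child changes sign at most once. If a child has a circuit, so does $m$. If $m$ has a circuit, so does some child of length $|m|$.
\end{lemma}

\begin{proof}
The first claim is clear from the rules. Let the reduction be at $j$, with list $A,a,b,B$. Here the segment $A$ has the sign of $a$ and the segment $B$ has the sign of $b$. Reversing all words preserves the rules and reverses circuits, so we may assume that $a$ is not a loop. Let $i$ be the other end of $a$, and let $k$ be the other end of $b$ if $b$ is not a loop. The shorter children are subgraphs of the longer ones, so we consider only the latter.

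Call the edges other than $a$, $b$ and their replacements {\bf old}. Every circuit of $m$ or of a child uses an old edge. A {\bf passage} is a maximal nonempty part of a circuit without old edges. Its type $PQ$ records where it is entered and where it is left. Each of $P$ and $Q$ is $i$ or $k$ if the turn occurs at that vertex, and is $A$ or $B$ if the turn occurs at $j$ with an edge of that segment. Whether the two turns are allowed depends only on the passage and its type. So a passage may be replaced by any other of the same type, in $m$ or in a child. Type $AB$ is always available as a direct turn. The other available types are as follows.
$$
\begin{array}{c|l}
ab&ik,\ ki,\ Ai,\ Bi,\ iB,\ Ak,\ kA,\ kB\\
(a+b)a&\text{all of these except }Ak,\ kA\\
b(a+b)&\text{all of these except }Bi,\ iB\\ \hline
x_{ij}z_j&ii,\ Ai,\ Bi,\ iA,\ iB,\ AA\\
z_ix_{ij}&\text{all of these except }iA,\ AA\\
y_{ij}z_i&\text{all of these except }Bi,\ AA\\
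z_jy_{ij}&\text{all of these except }Bi,\ ii
\end{array}
$$
Every type available in a child is available in $m$, which proves the second claim.

For the third, take a circuit of $m$ with the fewest old edges, counted with multiplicity. If it has two passages of types $PQ$ and $P'Q'$, then neither $PQ'$ nor $P'Q$ is available in $m$, since either would give a shortcut. If $b$ is not a loop, it follows that the circuit cannot use both one of $Ak,kA$ and one of $Bi,iB$. If $b$ is a loop, it cannot use $Bi$ together with $iA$ or $AA$, nor $AA$ together with $ii$. In every case the table gives a child in which all its types are available.
\end{proof}

\section{Unique reduced forms in type $C_n$}
\label{sec:C}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Assume (ii). By Lemma \ref{lem:circuit} all successors of $m$ satisfy (ii). By Lemma \ref{lem:block} every sign change in a list of a successor can be reduced. So all leaves are alternating.

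For uniqueness we follow Newman's diamond argument \cite{N}. By induction, all proper successors of $m$ have unique reduced forms. Each vertex admits at most one reduction. So it suffices to show that the results of reducing $m$ at two vertices $j\ne j'$ can be reduced to a common polynomial. If the two pairs of edges are disjoint, the two operations on lists commute, and we perform both.

Otherwise the pairs are $\{f,e\}$ at $j$ and $\{e,g\}$ at $j'$. Neither $f$ nor $g$ is parallel to $e$. Also $f$ and $g$ have no common vertex, since the triangle $f,e,g$ would be a circuit in one of its two directions. At most one of them is a loop, since $e$ is not negative at both ends. So the roots of the subword $w$ formed by $f,e,g$ are a simple system of type $A_3$ or $C_3$. By Theorem \ref{thm:main}, reduction trees of $w$ that start at $j$ and at $j'$ have the same leaves. The edges of $w$ form a segment in each list of $m$. We can therefore copy both trees in $m$, substituting the lists of each node for these segments. Every step is possible by Lemma \ref{lem:block}. The two copies end in the same polynomial, which proves (i).

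\medskip
Assume (i). This property passes to all successors. By Lemma \ref{lem:block} no successor has a blocking cycle, for otherwise some leaf would have one. So every sign change in a list of a successor can be reduced.

Suppose that the list of $j$ changes sign at least twice. Reductions at other vertices do not affect this, so after passing to a successor we may assume that all other lists have constant sign. For each sign change at $j$ and each of its two signs, some child of the same length has the sign sequence with that sign deleted. Hence we may also assume that the list of $j$ is $e,f,g$, where $e$ and $g$ have one sign and $f$ has the other. All further reductions take place at $j$. We compare a tree that starts with $ef$ and a tree that starts with $fg$.

\smallskip
{\bf Case 1.} Neither $e$ nor $g$ is a loop. Then no reduction increases the number of edges at $j$ with the sign of $e$, and each tree has exactly one leaf with two such edges. In the first tree this leaf comes from replacing $ef$ by $e'e$, where $e'=s_e(f)$. In the second it comes from replacing $fg$ by $gg'$, where $g'=s_g(f)$. If $e$ and $g$ are different variables, then $e'\ne g'$ and the leaves differ. If they are the same variable, the lists of its other end have the forms $U\,e'\,e\cdots$ and $U\,e\cdots$ with the same initial segment $U$. Again the leaves differ.

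\smallskip
{\bf Case 2.} One of $e,g$ is a loop. By reversal we may take $e=z_j$, and then $f=x_{ij}$ for some $i$. The first tree has a leaf whose list at $j$ is $y_{ij},z_j,g$. If $g$ is not a loop, every leaf of the second tree has at most two edges at $j$. If $g$ is a loop, the only leaf of the second tree with three edges at $j$ has the list $z_j,z_j,y_{ij}$.

\smallskip
Both cases contradict (i). So each list of $m$ changes sign at most once. By Lemma \ref{lem:circuit}, a circuit of $m$ would pass to a leaf, which is alternating. Hence (ii) holds. This direction needs only successors of length $|m|$, so it is also valid for $\beta=0$.
\end{proof}

\begin{corollary}\label{cor:forest}
Suppose that $G$ has no cycles other than loops. Then $m$ has a unique reduced form if and only if each list changes sign at most once.
\end{corollary}

\begin{proof}
Reductions create no cycles other than loops, so all leaves are alternating by Lemma \ref{lem:block}. If each list changes sign at most once, then $G$ has no circuit by Lemma \ref{lem:circuit}. Now apply Theorem \ref{thm:C}.
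\end{proof}

In a good graph of type $C_n$ in the sense of \cite{M2}, the negative entries of each list precede the positive ones. Corollary \ref{cor:forest} shows that, for a tree with a loop, this property alone gives uniqueness.

\begin{example}
For positive integers $a_i$, the monomial $x_{12}^{a_1}\cdots x_{n-1,n}^{a_{n-1}}z_n^{a_n}$ satisfies Theorem \ref{thm:C}(i) if and only if $a_1=\dots=a_{n-1}=1$. Indeed, if $a_i\ge2$ with $i<n$, there is a circuit that leaves $i$ along the second copy of $x_{i,i+1}$, runs to a loop at $n$, and returns along the first copy.
\end{example}

\section{The type $D_n$ bracket algebra}
\label{sec:D}

The algebra $\Br(D_n)$ of \cite{M2} has the letters and rules of Section \ref{sec:graphs} without loops. If we let $x_{ij}$ and $y_{ij}$ commute, Theorem \ref{thm:main} applies to every Coxeter element. This relation cannot be omitted. Without it, the Coxeter type element $x_{23}x_{12}y_{23}$ has one reduced form containing $x_{13}x_{23}y_{23}$ and another containing $x_{23}y_{23}y_{13}$. The open cones of these two monomials meet, so the reduced forms differ.

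For Kirillov's element the relation is not needed, and we obtain a formula for the reduced form whose uniqueness was shown in \cite{M2}.

\begin{corollary}
Let $m$ be a product of $x_{12},\dots,x_{n-1,n},y_{n-1,n}$ in any order in which $y_{n-1,n}$ immediately follows $x_{n-1,n}$. In the algebra $\Br(D_n)$ of \cite{M2}, the reduced form of $m$ is unique. It is given by Theorem \ref{thm:main}, with $x_{in}$ written before $y_{in}$ in every face that contains both.
\end{corollary}

\begin{proof}
As a signed permutation, the corresponding Coxeter element $c$ has two cycles, on $[n-1]$ and on $\{n\}$, each with an odd number of sign changes. Suppose that $x_{ij}$ and $y_{ij}$ are adjacent in a noncrossing word. Extend the word to a factorization of $c$, and let $\varepsilon$ change the signs of $e_i$ and $e_j$. Then $c\varepsilon$ is the product of the other $n-2$ reflections, some conjugated by $\varepsilon$. It fixes the orthogonal complement of their roots, which has dimension at least $2$. The dimension of its fixed space is the number of its cycles with an even number of sign changes. So both cycles are of this kind, which forces $j=n$. Moreover the complement is the whole fixed space, so it contains $e_n$. Hence no other letter has the index $n$.

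Every other root of the word thus has the same inner product with $e_i-e_n$ as with $e_i+e_n$. So exchanging $x_{in}$ and $y_{in}$ cannot make an irreducible word reducible. A reduction tree of $m$ in the sense of \cite{M2} is therefore a reduction tree in the sense of Section \ref{sec:alg}. Theorem \ref{thm:main} determines its leaves up to the order of $x_{in}$ and $y_{in}$. Finally, the negative entries of the list of $n$ precede the positive ones in $m$, and every reduction preserves this.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDSW} B. Baumeister, M. Dyer, C. Stump, P. Wegener, A note on the transitive Hurwitz action on decompositions of parabolic Coxeter elements, Proc. Amer. Math. Soc. Ser. B 1 (2014).

\bibitem{BJ} P. Biane, M. Josuat-Verg\`es, Noncrossing partitions, Bruhat order and the cluster complex, arXiv:1801.06078.

\bibitem{BW} T. Brady, C. Watt, Non-crossing partition lattices in finite real reflection groups, Trans. Amer. Math. Soc. 360 (2008).

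\bibitem{CB1} W. Crawley-Boevey, Lectures on representations of quivers, Oxford, 1992.

\bibitem{CB2} W. Crawley-Boevey, Exceptional sequences of representations of quivers, CMS Conf. Proc. 14 (1993).

\bibitem{DW} H. Derksen, J. Weyman, On the canonical decomposition of quiver representations, Compositio Math. 133 (2002).

\bibitem{D1} M. Dyer, Reflection subgroups of Coxeter systems, J. Algebra 135 (1990).

\bibitem{D2} M. Dyer, Embeddings of root systems I: Root systems over commutative rings, J. Algebra 321 (2009).

\bibitem{FZ} S. Fomin, A. Zelevinsky, $Y$-systems and generalized associahedra, Ann. of Math. 158 (2003).

\bibitem{GHJ} F. Goodman, P. de la Harpe, V. Jones, Coxeter Graphs and Towers of Algebras, Springer, 1989.

\bibitem{Gr} D. Grinberg, $t$-unique reductions for M\'esz\'aros's subdivision algebra, SIGMA 14 (2018), 078.

\bibitem{HR} D. Happel, C. M. Ringel, Tilted algebras, Trans. Amer. Math. Soc. 274 (1982).

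\bibitem{He} E. Heng, Coxeter quiver representations in fusion categories and Gabriel's theorem, arXiv:2302.01866.

\bibitem{HLR} C. Hohlweg, J.-P. Labb\'e, V. Ripoll, Asymptotical behaviour of roots of infinite Coxeter groups, Canad. J. Math. 66 (2014).

\bibitem{IS} K. Igusa, R. Schiffler, Exceptional sequences and clusters, J. Algebra 323 (2010).

\bibitem{JN} M. Josuat-Verg\`es, P. Nadeau, Koszulity of dual braid monoid algebras via cluster complexes, arXiv:2107.13442.

\bibitem{K} A. N. Kirillov, On some quadratic algebras I$\frac12$, SIGMA 12 (2016), 002.

\bibitem{KM} A. N. Kirillov, T. Maeno, Noncommutative algebras related with Schubert calculus on Coxeter groups, arXiv:math/0310068.

\bibitem{M1} K. M\'esz\'aros, Root polytopes, triangulations, and the subdivision algebra, I, Trans. Amer. Math. Soc. 363 (2011); arXiv:0904.2194.

\bibitem{M2} K. M\'esz\'aros, Root polytopes, triangulations, and the subdivision algebra, II, Trans. Amer. Math. Soc. 363 (2011); arXiv:0904.3339.

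\bibitem{N} M. H. A. Newman, On theories with a combinatorial definition of ``equivalence'', Ann. of Math. 43 (1942).

\bibitem{R} N. Reading, Clusters, Coxeter-sortable elements and noncrossing partitions, Trans. Amer. Math. Soc. 359 (2007).

\bibitem{S} A. Schofield, General representations of quivers, Proc. London Math. Soc. 65 (1992).

\bibitem{YZ} J. Yan, S. Zhu, Affine dual braid monoids: finite cores, exceptional cluster complexes, and Koszul resolutions, arXiv:2608.17498.

\end{thebibliography}

\end{document}
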